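\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\add{\operatorname{add}}
\def\pr{\operatorname{pr}}
\def\op{^{\operatorname{op}}}

\title[Rigid objects in orbit categories of tubes]{Endomorphism rings of rigid objects in orbit categories of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
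We give quivers with relations for the endomorphism rings of all rigid objects in all orbit categories $D^b(\T_n)/\tau^{-r}[s]$, $s\geq 1$, of a tube $\T_n$. These rings are gentle and of finite type. When the category is $(m+1)$-Calabi-Yau, we determine exactly which algebras come from maximal $m$-rigid objects. We compute their Gorenstein dimensions, count their indecomposable modules, classify them up to derived equivalence, and evaluate the Hom-functor on every object. The theorems of Vatne and Yang on these questions are the case $r=s=1$.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster tube is the orbit category $D^b(\T_n)/\tau^{-1}[1]$ of a tube $\T_n$ of rank $n$, see \cite{bkl}. It is a 2-Calabi-Yau category whose maximal rigid objects are not cluster-tilting \cite{bmv}. Vatne \cite{v} proved that the endomorphism ring of such an object is a cluster-tilted algebra of type $A_{n-1}$ with one extra loop of square zero. He deduced that it is gentle, of finite type and of Gorenstein dimension at most one, and he computed the associated Hom-functor. Yang \cite{y} then classified these algebras up to derived equivalence and found the objects presented by a maximal rigid object. Zhou and Zhu \cite{zz} extended the Gorenstein bound to all 2-Calabi-Yau categories, and Buan, Palu and Reiten \cite{bpr} studied the algebras arising from 2-Calabi-Yau categories of finite type. All of this work concerns Calabi-Yau dimension two.

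Here we extend Vatne's theorem to all the categories
\[
\C_n(r,s)=D^b(\T_n)/\tau^{-r}[s],\qquad n\geq 2,\quad r\in\Z,\quad s\geq 1 .
\]
For every object $T$ with $\Ext^1(T,T)=0$ we find the quiver and relations of the endomorphism ring, which turns out to be gentle and of finite type. Neither maximality nor a Calabi-Yau property is needed.

The Calabi-Yau members of the family are parametrised by pairs $1\leq m<N$, where $m+1$ is the Calabi-Yau dimension and $N=ns$. For these we obtain a complete classification. Write $N=m\ell+c$ with $1\leq c\leq m$. There are $\binom{N+\ell-1}{\ell}$ maximal $m$-rigid objects, each with $\ell$ summands, and we characterise their endomorphism rings intrinsically. The role of Vatne's loop is taken by an oriented cycle of length $c$ with full relations, which may be absent when $c>1$. For the $m$-cluster tube $\C_n(1,m)$ this cycle has length $m$. The largest Gorenstein dimension that occurs is $\min(m,\ell-1)$. We also extend Vatne's results on modules and on the Hom-functor, and the two results of Yang mentioned above, to all pairs $(m,N)$.

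Several of our tools come from earlier work. The arcs we use are those of Baur and Marsh \cite{bm} and Holm and J{\o}rgensen \cite{hj}, and periodic families of arcs were applied to cluster tubes in \cite{hjr}. Gentle algebras are attached to dissections, and strings to arcs, in \cite{abcp,csp,bcs}. That rigidity tends to force gentleness is known from Schr\"oer and Zimmermann \cite{sz}. The closest results in higher Calabi-Yau dimension are the descriptions of $m$-cluster-tilted algebras of type $A$ by Murphy \cite{mu} and of type $\widetilde A$ by Gubitosi \cite{gu}, the latter based on \cite{to}. When $r=1$, gentleness for $m$-rigid objects can also be approached by embedding the tube in type $\widetilde A$. Those papers classify the algebras of cluster-tilting objects, and our Calabi-Yau categories have no such objects.

Section \ref{sec:objects} sets up a covering of $\C_n(r,s)$ and classifies the maximal $m$-rigid objects. The two main theorems are proved in Section \ref{sec:endo}. Section \ref{sec:props} treats Gorenstein dimension, modules and derived equivalence, and Section \ref{sec:hom} treats the Hom-functor.

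The ground field $k$ is algebraically closed. Modules are finite-dimensional left modules, paths are composed from right to left, and rigid objects are taken to be basic.

\section{Rigid objects in orbit categories of tubes}\label{sec:objects}

Let $\T_n$ be the category of finite-dimensional nilpotent representations of the quiver with vertices $\Z/n$ and arrows $i\to i-1$. Its Auslander-Reiten translation $\tau$ is given by rotating the quiver. The category $\C=\C_n(r,s)$ is Hom-finite and Krull-Schmidt, it is triangulated by \cite[Section 9.9]{k}, and it has Serre functor $\tau[1]$. An object $T$ is \emph{rigid} if $\Hom_\C(T,T[1])=0$.

We shall compute in a covering. Let $\U$ be the category of finite-dimensional representations of the quiver with vertices $\Z$ and arrows $i\to i-1$, and put $\E=D^b(\U)$. For $a<b$, let $U(a,b)$ be the indecomposable representation supported on $a,\dots,b-1$. The indecomposables of $\E$ are the $U(a,b)[i]$. The Serre functor is $\tau[1]$, where $\tau U(a,b)=U(a-1,b-1)$, and
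\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom_\E(U(a,b),U(a',b'))\neq0&\iff a\leq a'<b\leq b',\\
\Hom_\E(U(a,b),U(a',b')[1])\neq0&\iff a'<a\leq b'<b.
\end{aligned}
\end{equation}
These spaces have dimension at most one, and there are no maps to other shifts.

The push-down $\U\to\T_n$ induces a functor $\pi\colon\E\to\C$. The group $G=\langle\tau^n,\tau^{-r}[s]\rangle$ acts freely on the objects $U(a,b)[i]$, and its orbits correspond to the indecomposables of $\C$. Moreover
\begin{equation}\label{eq:cover}
\Hom_\C(\pi X,\pi Y)=\bigoplus_{g\in G}\Hom_\E(X,gY),
\end{equation}
compatibly with composition. Indeed, Hom and $\Ext^1$ between quiver representations are computed by the standard two-term complex, and this complex for the push-downs of $X,Y\in\U$ is the direct sum of the complexes for the pairs $(X,\tau^{nt}Y)$, $t\in\Z$. Now \eqref{eq:cover} follows from the definition of an orbit category.

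\begin{lem}\label{lem:comp}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be non-zero maps between indecomposables of $\E$. If $\Hom_\E(X,Z)\neq0$, then $gf\neq0$.
\end{lem}

\begin{proof}
We may assume $X\in\U$. Suppose first that $Y,Z\in\U$. By \eqref{eq:hom}, the socle vertex of $Z$ is in the support of all three objects. A non-zero map between indecomposables of $\U$ is non-zero at each vertex of their common support, so $gf\neq0$.

Otherwise $Z=Z'[1]$ with $Z'\in\U$. If $Y\in\U$, then $\Hom(f,Z)$ is Serre dual to $\Hom(Z',\tau f)$. If $Y\in\U[1]$, then $\Hom(X,g)$ is Serre dual to $\Hom(g[-1],\tau X)$. In both cases the dual is a map between one-dimensional spaces, and it is non-zero by the first case.
\end{proof}

For $p,i\in\Z$, the \emph{line} $L(p,i)$ is the following totally ordered set, which consists of a ray followed by a coray:
\[
U(p,p+1)[i],\ U(p,p+2)[i],\ \dots\dots,\ U(p-2,p)[i+1],\ U(p-1,p)[i+1].
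\]
The object $U(a,b)[i]$ lies on exactly two lines, namely $L(a,i)$ and $L(b,i-1)$.

\begin{lem}\label{lem:lines}
Let $X\not\simeq Y$ be indecomposables of $\E$ with $\Hom_\E(Y,X[1])=0$. Then $\Hom_\E(X,Y)\neq0$ if and only if $X$ precedes $Y$ on a line.
\end{lem}

\begin{proof}
Sufficiency is immediate from \eqref{eq:hom}. For necessity, take $X=U(a,b)$ and note that $\Hom_\E(X,\tau Y)=0$ by Serre duality. Thus the relevant inequalities in \eqref{eq:hom} hold for $(a',b')$ and fail for $(a'-1,b'-1)$. For $Y=U(a',b')$ this forces $a=a'$ or $b=b'$. For $Y=U(a',b')[1]$ it forces $a=b'$.
\end{proof}

We turn to the Calabi-Yau case. If $\tau[1]\simeq[m+1]$ on $\C$, then $\tau^{-1}[m]\in G$, and conversely. This means that $m=ds$ with $dr\equiv1\pmod n$. So $\C$ is Calabi-Yau exactly when $\gcd(r,n)=1$, which we assume for the rest of this section. Choose $d$ with $1\leq d<n$ and put
\[
m=ds,\qquad N=ns=m\ell+c,\qquad 1\leq c\leq m .
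\]
Every pair $1\leq m<N$ arises in this way: take $s=\gcd(m,N)$, $n=N/s$, and $r$ inverse to $m/s$ modulo $n$. For $\C_n(1,m)$ we have $\ell=n-1$ and $c=m$. Note that $G=\langle\tau^{-1}[m],[N]\rangle$, since both groups have index $N$ in $\langle\tau,[1]\rangle\simeq\Z^2$ and lie in the kernel of the surjection onto $\Z/N$ given by $\tau\mapsto m$, $[1]\mapsto1$.

An object $T$ is \emph{$m$-rigid} if $\Hom_\C(T,T[j])=0$ for $1\leq j\leq m$. It is \emph{maximal $m$-rigid} if in addition $T\amalg X$ is $m$-rigid only for $X\in\add T$. A larger choice of $d$ would leave no non-zero $m$-rigid objects, because $[N]\in G$. Whenever we speak of $m$-rigid objects, the present assumptions and notation are understood. From now on, congruences are modulo $m$.

An \emph{arc} is a pair of integers $(x,y)$ with $y-x\geq2$ and $y-x\equiv1$. An \emph{edge} is a pair $(x,x+1)$. The assignment
\[
U(a,b)[i]\mapsto(ma-i,\ mb+1-i)
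\]
identifies the indecomposables of the orbit category $\HH=\E/\tau^{-1}[m]$ with the arcs, and $(x,y)[1]=(x-1,y-1)$. Let $\rho=[-N]$ be translation by $N$. The indecomposables of $\C$ are then the $\rho$-orbits of arcs, and
\begin{equation}\label{eq:cover2}
\Hom_\C(X,Y)=\bigoplus_{t\in\Z}\Hom_\HH(X,\rho^tY).
\end{equation}

The arc $A=(x,y)$ \emph{covers} the integers $w$ with $x<w<y$. A pair $X=(u,v)$ \emph{crosses} $A$ if $x<u<y<v$ or $u<x<v<y$. Then $A$ covers exactly one endpoint $w$ of $X$. We say that $X$ crosses $A$ with \emph{colour} $j\in\{1,\dots,m\}$ if $w\equiv x+j$. The next lemma is a form of the Hom formula in \cite{hj}.

\begin{lem}\label{lem:arcs}
Let $A=(x,y)$ and $X=(u,v)$ be arcs.
\begin{itemize}
\item[(i)] The space $\Hom_\HH(A,X)$ is one-dimensional in the following two cases, where we say that its elements have degree $0$ and $1$ respectively, and is zero otherwise:
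\[
u\equiv x,\ \ x\leq u<y-1,\ \ y\leq v;\qquad\quad v\equiv x,\ \ u<x-1,\ \ x\leq v<y-1.
\]
\item[(ii)] The composition of non-zero maps $A\to B\to X$ between arcs, of degrees $\epsilon$ and $\epsilon'$, is non-zero if there is a non-zero map $A\to X$ of degree $\epsilon+\epsilon'$.
\item[(iii)] For $1\leq j\leq m$, we have $\Hom_\HH(A,X[j])\neq0$ if and only if $X$ crosses $A$ with colour $j$. The degree is $0$ if $A$ covers $u$, and $1$ if $A$ covers $v$.
\end{itemize}
\end{lem}

\begin{proof}
Lift $A$ to $\U[i]$. Then $X$ has a lift in $\U[i]$ exactly when $u\equiv x$, and a lift in $\U[i+1]$ exactly when $v\equiv x$. These lifts are unique. So (i) is a translation of \eqref{eq:hom}, the two cases being mutually exclusive, and (ii) is Lemma \ref{lem:comp}.

For (iii), apply (i) to $(u-j,v-j)$. If $u\equiv x+j$, then also $u\equiv y-1+j$ and $v\equiv y+j$, and the inequalities of the first case become $x<u<y<v$. If $v\equiv x+j$, those of the second case likewise become $u<x<v<y$.
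\end{proof}

Let $\A_T$ be the set of arcs representing summands of $T$. By \eqref{eq:cover2} and Lemma \ref{lem:arcs}, the map $T\mapsto\A_T$ is a bijection from the $m$-rigid objects to the $\rho$-stable sets of pairwise non-crossing arcs. An arc of length $y-x>N$ crosses its own translate, so the members of $\A_T$ have length at most $N$.

Draw the edges and the members of $\A_T$ as semicircles in the upper half-plane. They cut the region above the edges into \emph{tiles}. Directly below each $A\in\A_T$ lies a bounded tile, with vertices $p_0<\dots<p_t$ and sides
\[
(p_0,p_1),\ (p_1,p_2),\ \dots,\ (p_{t-1},p_t),\ (p_0,p_t)=A .
\]
Each side in this list is the \emph{successor} of the previous one, and the first is the successor of the last. There is one further tile, the \emph{outer tile}. Its vertices $\dots<q_0<q_1<\cdots$ are the integers covered by no member of $\A_T$. They exist because the lengths are bounded and the endpoints of inclusion-maximal arcs are not covered. Its sides are the $(q_i,q_{i+1})$, and the successor of $(q_{i-1},q_i)$ is $(q_i,q_{i+1})$.

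The tiles, joined along the members of $\A_T$, form a tree $\Gamma_T$ rooted at the outer tile. Dividing by $\rho$ gives a dissection of a once-punctured $N$-gon, in which the outer tile becomes the tile containing the puncture.

\begin{prop}\label{prop:max}
The maximal $m$-rigid objects of $\C$ correspond bijectively to the dissections of the punctured $N$-gon into $(m+2)$-gons and one punctured $c$-gon. Each has $\ell$ summands, and there are $\binom{N+\ell-1}{\ell}$ of them.
\end{prop}

\begin{proof}
Let $T$ be $m$-rigid, and define $c'\geq1$ by $q_{i+c'}=q_i+N$. All sides have length congruent to $1$, so $p_j-p_i\equiv j-i$ and $q_j-q_i\equiv j-i$. Hence $c'\equiv c$, and $t\geq m+1$ for every bounded tile. If $t>m+1$ for some tile, the orbit of $(p_0,p_{m+1})$ can be added to $\A_T$. If $c'>c$, then $c'\geq m+1$ and the orbit of $(q_0,q_{m+1})$ can be added.

Conversely, suppose that $c'=c$ and that $t=m+1$ for all bounded tiles. An arc outside $\A_T$ which crosses no member of $\A_T$ joins two vertices of one tile. It must therefore be $(q_i,q_j)$ with $j-i\geq m+1>c$. Its length exceeds $N$, so $T$ is maximal.

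Attaching an $(m+2)$-gon increases the number of boundary sides by $m$, so there are $(N-c)/m=\ell$ summands. A dissection with a chosen vertex of the punctured tile amounts to an element of $\Z/N$ and an ordered forest of $c$ full $(m+1)$-ary plane trees with $\ell$ internal nodes in total. By the cycle lemma there are $\frac{c}{N+\ell}\binom{N+\ell}{\ell}$ such forests. Multiplying by $N/c$ gives the stated number.
\end{proof}

\begin{rem}
The arc $(q_0,q_{m+1})$ shows that a maximal $m$-rigid object is never cluster-tilting. For $c=1$ the count is $\binom{(m+1)\ell}{\ell}$, the Fuss-Catalan number of type $B_\ell$. For $m=1$ this agrees with \cite{bmv}.
\end{rem}

\section{The endomorphism rings}\label{sec:endo}

Let $r$ and $s\geq 1$ again be arbitrary, let $T$ be rigid, and put $\Lambda_T=\End_\C(T)\op$. Let $\widetilde T$ be the set of objects $U(a,b)[i]$ which $\pi$ sends to summands of $T$. They satisfy $b-a<n$, since otherwise $\Hom_\E(U(a,b),\tau^nU(a,b)[1])\neq0$. So each line contains only finitely many members of $\widetilde T$.

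Define a quiver $\widetilde Q$ with vertex set $\widetilde T$ by drawing an arrow $A\to B$ whenever $B$ is the immediate predecessor of $A$ among the members of $\widetilde T$ on some line. Let $\widetilde I$ be generated by the paths of length two whose arrows belong to different lines. We write $(Q_T,I_T)$ for the quotient of $(\widetilde Q,\widetilde I)$ by the free action of $G$.

Recall that a finite-dimensional algebra $kQ/I$ is \emph{gentle} if $I$ is generated by paths of length two, each vertex has at most two incoming and at most two outgoing arrows, and each arrow can be prolonged at either end in at most one way to a path of length two in $I$ and in at most one way to one outside $I$. We do not require $Q$ to be connected.

\begin{theorem}\label{thm:main}
For every rigid object $T$ of $\C_n(r,s)$ we have $\Lambda_T\simeq kQ_T/I_T$, and this algebra is gentle.
\end{theorem}

In the Calabi-Yau case we can say exactly which algebras occur. By a \emph{cycle} we mean a cycle without repeated vertices in the underlying graph, lengths one and two included. A path is \emph{critical} if any two consecutive arrows in it compose to an element of $I$. A cycle is \emph{saturated} if it is oriented and any two cyclically consecutive arrows compose to an element of $I$.

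\begin{theorem}\label{thm:class}
Let $\gcd(r,n)=1$. An algebra is isomorphic to $\Lambda_T$ for a maximal $m$-rigid object $T$ of $\C_n(r,s)$ if and only if it has a gentle presentation $kQ/I$ with $\ell$ vertices such that
\begin{itemize}
\item[(a)] every cycle is saturated;
\item[(b)] every cycle has length $m+2$, apart from at most one of length $c$, and this exceptional cycle is present if $c=1$;
\item[(c)] every critical path containing no arrow of a cycle has length at most $m$;
\item[(d)] $Q$ is connected if $m=1$.
\end{itemize}
\end{theorem}

Before proving the theorems we express $(Q_T,I_T)$ in terms of tiles. For $m$-rigid $T$, let $\widehat Q$ be the quotient of $\widetilde Q$ by $\tau^{-1}[m]$, with the induced relations. Its vertex set is $\A_T$, and $Q_T=\widehat Q/\rho$.

\begin{lem}\label{lem:tiles}
Let $T$ be $m$-rigid and $A,B\in\A_T$. Then $\widehat Q$ has an arrow $A\to B$ exactly when $B$ is the successor of $A$ in a tile, and this arrow is unique. The relations are the paths of length two whose arrows lie in the same tile.
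\end{lem}

\begin{proof}
The line $L(p,i)$ maps bijectively to the set of arcs with endpoint $w=mp-i$, and $w$ determines the line up to powers of $\tau^{-1}[m]$. In the induced order, the arcs $(w,y)$ come first, by increasing length, and are followed by the arcs $(x,w)$, by decreasing length. This is the anticlockwise order around $w$. So the arrows correspond to those corners of tiles at which two arcs meet, and they point from a side to its successor.

In the tile below an arc $B$, an arrow into $B$ sits at the right endpoint of $B$ and an arrow out of $B$ sits at the left endpoint. In the tile above $B$ it is the other way round. So two consecutive arrows belong to different lines exactly when they lie in the same tile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:cover} and rigidity, Lemma \ref{lem:lines} applies to any two distinct members of $\widetilde T$. Consider the graph whose nodes are the lines, and in which $U(a,b)[i]$ joins $L(a,i)$ to $L(b,i-1)$. It has no multiple edges. It also has no triangles, because it is bipartite by the parity of $i$.

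For each arrow $\alpha\colon A\to B$ of $\widetilde Q$ choose a non-zero map $f_\alpha\colon B\to A$. Since $G$ acts freely, we can do this equivariantly. Suppose that the arrows of a path $A\to B\to C$ belong to different lines. By the two properties of the graph, $A$ and $C$ are distinct and lie on no common line. Hence $\Hom_\E(C,A)=0$ by Lemma \ref{lem:lines}, and the $f_\alpha$ satisfy the relations $\widetilde I$.

A path outside $\widetilde I$ is trivial or runs along one line. So there is at most one such path from $A$ to $B$, and by Lemma \ref{lem:lines} there is one exactly when $\Hom_\E(B,A)\neq0$. By Lemma \ref{lem:comp} and induction on the length, the corresponding composition of the $f_\alpha$ is non-zero, so it is a basis of $\Hom_\E(B,A)$. By \eqref{eq:cover}, the induced homomorphism $kQ_T/I_T\to\Lambda_T$ therefore takes the basis of paths to a basis. Thus it is an isomorphism.

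At a vertex of $\widetilde Q$, each of the two lines supplies at most one incoming and at most one outgoing arrow. A composition through the vertex is a relation exactly when it changes line. This gives the conditions for gentleness. They are local, so they pass to $(Q_T,I_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $T$ be maximal $m$-rigid. The tiles of the punctured polygon form a tree whose edges are the vertices of $Q_T$. Removing a vertex of $Q_T$ therefore separates the arrows in the tiles on one side of it from those on the other side, and so each cycle lies in a single tile.

By Lemma \ref{lem:tiles}, a tile all of whose sides are arcs contributes a saturated cycle, of length $m+2$ or, for the punctured tile, of length $c$. Any other tile contributes disjoint critical paths with at most $m+1$ vertices. If $c=1$, the only side of the punctured tile has length $N\geq2$, so it is an arc. If $m=1$, any two sides of a bounded tile are adjacent, so $Q_T$ is connected. This proves (a)--(d).

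Conversely, let $(Q,I)$ be as in the statement. Link two arrows if their composition is a path in $I$. By gentleness this partitions the arrows into critical paths, possibly closed, which we call \emph{threads}, and at most two threads meet any vertex. A thread which repeats a vertex contains a cycle, and by (a) it equals that cycle. So each thread is a cycle or, by (c), a path with at most $m+1$ vertices, all distinct. Add \emph{trivial threads}, each consisting of one vertex, so that every vertex lies on exactly two threads.

Let $\Theta$ be the graph whose nodes are the threads and whose edges are the $\ell$ vertices of $Q$. A cycle in $\Theta$ would give a closed walk in $Q$ which repeats no arrow and uses only a proper part of each cyclic thread. This walk would contain a cycle that is not a thread, contrary to (a). So $\Theta$ is a forest. Each component has at least two leaves, and a leaf is a trivial thread or a loop.

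Choose as root the exceptional cycle if there is one, and a trivial thread otherwise. In the latter case $c\geq2$. All leaves other than the root are trivial threads. List the components of $\Theta$, starting with that of the root. Merge a trivial thread of each component with one of the next component, never using the root and never using a thread twice. The result is a tree with $\ell$ edges. By (d), merging takes place only if $m\geq2$.

Take an oriented punctured $c$-gon for the root and an oriented $(m+2)$-gon for each of the other $\ell$ nodes. For an unmerged node, label consecutive sides by the vertices of its thread, in order. At least one side stays unlabelled unless the thread is a cycle. For a merged node, label two non-adjacent sides by its two vertices. Now glue sides with equal labels, respecting orientations. We obtain a dissection of a punctured polygon with $c+m\ell=N$ sides, and hence a maximal $m$-rigid object $T$ by Proposition \ref{prop:max}. By Lemma \ref{lem:tiles}, its arrows and relations are exactly those of the threads. So $(Q_T,I_T)\simeq(Q,I)$.
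\end{proof}

Murphy \cite[Section 2]{mu} showed that the $m$-cluster-tilted algebras of type $A_\ell$ are the algebras obtained by the rule of Lemma \ref{lem:tiles} from the $(m+2)$-angulations of an unpunctured $(m\ell+m+2)$-gon. This allows us to put our result in the form of \cite[Theorem 2.1]{v}, where $m=c=1$ and $\omega$ is the loop.

\begin{cor}
Let $T$ be maximal $m$-rigid. If $Q_T$ has no cycle of length $c$, then $\Lambda_T$ is $m$-cluster-tilted of type $A_\ell$. Otherwise $\Lambda_T$ is obtained from such an algebra by adjoining one arrow $\omega$, which closes up a saturated cycle of length $c$, with no other new relations.
\end{cor}

\begin{proof}
In the first case, choose a corner of the punctured tile next to a side which is an edge. In the second case choose any corner of it, and let $\omega$ be its arrow. Forget the puncture and insert $m+2-c$ boundary sides at this corner. We get an $(m+2)$-angulation of an $(m\ell+m+2)$-gon. The only effect on the quiver with relations is to delete $\omega$ in the second case.
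\end{proof}

\begin{ex}\label{ex}
In the 2-cluster tube $\C_4(1,2)$ we have $N=8$, $\ell=3$ and $c=2$. The arcs $A=(0,3)$, $B=(3,8)$ and $C=(3,6)$ give a maximal 2-rigid object. Its quiver has arrows $\alpha\colon A\to B$, $\omega\colon B\to A$ and $\beta\colon B\to C$, and the relations are $\omega\alpha$ and $\alpha\omega$.
\end{ex}

\section{Gorenstein dimension, modules and derived equivalence}\label{sec:props}

For a gentle algebra $kQ/I$, let $\gamma$ be the largest length of a critical path whose first arrow is not the second arrow of a relation, with $\gamma=0$ if there is no such path. Gei{\ss} and Reiten \cite{gr} proved that the algebra is Gorenstein, of dimension $\gamma$ if $\gamma>0$ and of dimension at most one if $\gamma=0$. We apply this as in \cite{v}; see also \cite{ge} for unpunctured surfaces.

\begin{prop}
Let $T$ be maximal $m$-rigid. If some arrow of $Q_T$ lies on no cycle, then the Gorenstein dimension of $\Lambda_T$ is the largest length of a critical path made of such arrows. Otherwise it is $1$ if two cycles share a vertex, and $0$ if not. Its maximum over all $T$ is $\min(m,\ell-1)$.
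\end{prop}

\begin{proof}
The threads of $Q_T$ are its cycles together with critical paths that contain no arrow of a cycle. So the first claim is the case $\gamma>0$. Suppose every arrow lies on a cycle, so that $\gamma=0$. If two cycles share a vertex, then two arrows start there. The corresponding projective has non-simple socle and is not injective. If not, each block is $k$ or a cyclic Nakayama algebra with radical square zero, and $\Lambda_T$ is self-injective.

A non-cyclic thread has at most $m$ arrows and no repeated vertex, and two cycles can only occur if $\ell\geq2$. This gives the upper bound. To attain it, take a linearly oriented $A_\ell$ whose first $\min(m,\ell-1)$ arrows form a critical path, with no further relations. If $c=1$, add a loop of square zero at an end vertex. This algebra occurs by Theorem \ref{thm:class}.
\end{proof}

A \emph{string} is a reduced walk in the quiver such that neither it nor its inverse contains a relation. We identify a string with its inverse. By \cite{br}, the indecomposable modules over a gentle algebra are the pairwise non-isomorphic string modules $M(\sigma)$ and the band modules. Each band gives a family of non-isomorphic modules indexed by $k^*$, and if there are no bands then there are only finitely many strings.

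For rigid $T$, let $\pr T$ be the full subcategory of cones of maps in $\add T$. It is closed under direct summands, and $\Hom_\C(T,-)$ induces an equivalence
\begin{equation}\label{eq:iy}
\pr T/\add T[1]\overset{\sim}{\longrightarrow}\operatorname{mod}\Lambda_T,
\end{equation}
see \cite[Propositions 2.1 and 6.2]{iy}.

\begin{lem}\label{lem:strings}
Let $T$ be maximal $m$-rigid. The strings of $\widehat Q$ are the sequences $B_1,\dots,B_t$ of arcs, $t\geq 1$, which form a path without backtracking in the tree $\Gamma_T$, and in which $B_i$ and $B_{i+1}$ are always adjacent sides of their common tile. The strings of $Q_T$ are the $\rho$-orbits of these.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tiles}, two consecutive letters of a walk are mutually inverse, or form a relation or the inverse of one, exactly when they lie in the same tile. The last claim holds because $\widehat Q\to Q_T$ is a covering which respects relations.
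\end{proof}

Define $\nu$ recursively on edges and on $\A_T$. It is zero on edges, and
\[
\nu(A)=1+\nu(p_0,p_1)+\nu(p_m,p_{m+1})
\]
if the tile below $A$ has vertices $p_0<\dots<p_{m+1}$. Call an arrow \emph{horizontal} if it has the form $(x,p)\to(p,y)$.

\begin{theorem}\label{thm:finite}
For every rigid object $T$ of $\C_n(r,s)$, the algebra $\Lambda_T$ is of finite type. If $T$ is maximal $m$-rigid, the number of indecomposable modules is
\[
\sum_A\nu(A)+\sum_{A\to B}\nu(A)\nu(B),
\]
where the sums run over the vertices and the horizontal arrows of $Q_T$. The maximum of this number over all $T$ is
\[
\binom{\ell+1}{2}+\begin{cases}\ell^2&\text{if }c=1,\\ \lfloor\ell^2/4\rfloor&\text{if }c=2,\\ 0&\text{if }c\geq3.\end{cases}
\]
\end{theorem}

\begin{proof}
Both the rigidity of $T$ and the pair $(Q_T,I_T)$ depend only on the set $\widetilde T$, and not on $k$. To exclude bands we may therefore take $k$ uncountable. As $\C$ has only countably many isomorphism classes of objects, the same holds for $\operatorname{mod}\Lambda_T$ by \eqref{eq:iy}. So there are no bands, and $\Lambda_T$ is of finite type over every $k$.

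Let $T$ be maximal $m$-rigid. By Lemma \ref{lem:strings}, $\nu(A)$ counts the strings which start at $A$ and descend in $\Gamma_T$. Any string which is not descending from one of its ends consists of two descending strings joined by a unique horizontal arrow. This gives the formula.

For $i\in\Z/c$, let $\ell_i$ be the number of members of $\A_T$ contained in the interval $[q_i,q_{i+1}]$, so that $\sum\ell_i=\ell$. A string of $\widehat Q$ is determined by its two end arcs, and these lie in the same interval or in consecutive ones. So $Q_T$ has at most
\[
\sum_{i\in\Z/c}\binom{\ell_i+1}{2}+\sum_{i\in\Z/c}\ell_i\ell_{i+1}
\]
strings. For any prescribed $\ell_i$, equality holds if all arcs in $[q_i,q_{i+1}]$ start at $q_i$. The expression equals $\binom{\ell+1}{2}+\ell^2$ for $c=1$ and $\binom{\ell+1}{2}+\ell_0\ell_1$ for $c=2$. For $c\geq3$ it is at most $\binom{\ell+1}{2}$, with equality when only one $\ell_i$ is non-zero.
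\end{proof}

For $m=1$ any two sides of a bounded tile are adjacent. So the maximum is always attained, and it is Vatne's number $\frac12(3n^2-5n+2)$.

To each block of $\Lambda_T$ we attach its \emph{type} $(v,z,e)$. Here $v$ is the number of vertices, $z$ the number of cycles of length $m+2$, and $e\in\{0,1\}$ the number of cycles of length $c$. The case $m=1$ of the next theorem is due to Yang \cite{y}, and blocks with $e=0$ were treated by Murphy \cite{mu}.

\begin{theorem}
Let $T$ and $T'$ be maximal $m$-rigid objects of $\C$. Then $\Lambda_T$ and $\Lambda_{T'}$ are derived equivalent if and only if the types of their blocks agree, counted with multiplicity.
\end{theorem}

\begin{proof}
Derived equivalences respect blocks and numbers of vertices. So it suffices to compare two blocks, and we may disregard blocks isomorphic to $k$.

We use the following facts about a connected gentle algebra $kQ/I$ with at least one arrow. Avella-Alaminos and Gei{\ss} \cite{ag} attach to it a multiset of pairs $(a,b)$ of non-negative integers, which is a derived invariant. The pairs $(0,b)$ correspond to the closed threads of length $b$, and there is at least one other pair. The first entries sum to $2|Q_0|-|Q_1|$ and the second entries sum to $|Q_1|$. If there are $h$ pairs, the genus $g$ of the surface of the algebra satisfies $2-2g-h=|Q_0|-|Q_1|$, see \cite{ops}. Finally, two algebras of genus zero with the same multiset are derived equivalent \cite[Theorem 0.2]{aps}.

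Since $c<m+2$, it follows that the type is a derived invariant. Conversely, consider a block of type $(v,z,e)$. Its cycles have no arrows in common, so it has $v-1+z+e$ arrows. Thus $2g=z+e+1-h$. But $h\geq z+e+1$, so $g=0$ and $h=z+e+1$. The multiset therefore consists of $z$ copies of $(0,m+2)$, $e$ copies of $(0,c)$, and the single pair
\[
\bigl(v+1-z-e,\ \ v-1-(m+1)z-(c-1)e\bigr).
\]
It is determined by the type, and the theorem follows.
\end{proof}

\section{The Hom-functor}\label{sec:hom}

Fix a maximal $m$-rigid object $T$. It is convenient to write the indecomposables of $\C$ as $X[1]$, where $X$ is an arc.

Two semicircles meet at most once. So the members of $\A_T$ crossed by $X$, in the order in which they are met, form a path without backtracking in $\Gamma_T$. Let $S(X)$ be the full subquiver of $\widehat Q$ on those which $X$ crosses with colour $1$. An arrow joins two sides of one tile, so it can only join consecutive members of the path. By Lemma \ref{lem:strings}, each connected component of $S(X)$ is therefore a string. We use the same letter for a string of $\widehat Q$ and for its image in $Q_T$.

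\begin{theorem}\label{thm:hom}
For every arc $X$ we have $\Hom_\C(T,X[1])\simeq\coprod_\sigma M(\sigma)$, where $\sigma$ runs through the connected components of $S(X)$.
\end{theorem}

\begin{proof}
By \eqref{eq:cover2}, the module is the push-down of the representation $A\mapsto\Hom_\HH(A,X[1])$ of $\widehat Q$. By Lemma \ref{lem:arcs}, this is one-dimensional at the vertices of $S(X)$ and zero elsewhere. As $S(X)$ has no cycles, it remains to show that each of its arrows $A\to B$ acts non-trivially. That is, the composition $B\to A\to X[1]$ should be non-zero.

If one of $A,B$ is contained in the other, then $B\to A$ has degree $0$. Both arcs cover the same endpoint of $X$, so their maps to $X[1]$ have equal degree. Otherwise $A=(x,p)$ and $B=(p,y)$, and $B\to A$ has degree $1$. Now $A$ covers the left endpoint of $X$ and $B$ covers the right one, so their maps to $X[1]$ have degrees $0$ and $1$ respectively. In both cases Lemma \ref{lem:arcs}(ii) applies.
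\end{proof}

Let $\F_T$ be the set of arcs $X=(u,v)$ outside $\A_T$ such that
\begin{itemize}
\item[(F1)] whenever $X$ crosses a member of $\A_T$, it does so with colour $1$;
\item[(F2)] the half-open interval $[u,v)$ contains at most one vertex $q_i$ of the outer tile.
\end{itemize}

\begin{lem}\label{lem:onestring}
If $X\in\F_T$, then the members of $\A_T$ crossed by $X$ form a single string.
\end{lem}

\begin{proof}
If $X$ crossed nothing, it would be $(q_i,q_j)$ with $j-i\geq m+1$, contrary to (F2). We must show that two sides of a tile which are both crossed by $X$ are adjacent. For the outer tile this follows from (F2).

Consider a bounded tile with vertices $p_0<\dots<p_{m+1}$, and recall that $p_j\equiv p_0+j$. If $X$ crosses $(p_0,p_{m+1})$ and $(p_j,p_{j+1})$, these cover the same endpoint of $X$. Then (F1) gives $p_j\equiv p_0$, so $j\in\{0,m\}$. If $X$ crosses $(p_i,p_{i+1})$ and $(p_j,p_{j+1})$ with $i<j$, these cover $u$ and $v$ respectively. As $v\equiv u+1$, condition (F1) gives $p_j\equiv p_i+1$, so $j=i+1$.
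\end{proof}

\begin{lem}\label{lem:fibres}
Let $\sigma=(B_1,\dots,B_t)$ be a string of $\widehat Q$. Among the arcs which satisfy \textup{(F1)} and cross exactly the members $B_1,\dots,B_t$ of $\A_T$, precisely one lies in $\F_T$. Call it $X_\sigma$. If $X$ is any other such arc, then $\Hom_\HH(X,X_\sigma)=0$, and all the $B_i$ lie in a single interval $[q_j,q_{j+1}]$.
\end{lem}

\begin{proof}
Let $\Delta_0,\dots,\Delta_t$ be the tiles along $\sigma$. A pair of integers crosses exactly $B_1,\dots,B_t$ if and only if one endpoint is a vertex of $\Delta_0$ not on $B_1$ and the other is a vertex of $\Delta_t$ not on $B_t$.

For $A=(x,y)$, call an integer $w$ \emph{$A$-good} if one of the following holds:
\[
w<x\text{ and }w\equiv x;\qquad x<w<y\text{ and }w\equiv x+1;\qquad w>y\text{ and }w\equiv x+2 .
\]
A pair which crosses $A$ is an arc crossing with colour $1$ if and only if both its endpoints are $A$-good.

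If a pair crosses two adjacent sides $A,B$ of a tile, then each of its endpoints is $A$-good exactly when it is $B$-good. Indeed, if $A$ and $B$ are nested, their left endpoints are congruent, and each endpoint of the pair has the same position relative to both. If $A=(x,p)$ and $B=(p,y)$, the claim follows from $p\equiv x+1$. So the arcs in question are obtained by joining a $B_1$-good vertex of $\Delta_0$ to a $B_t$-good vertex of $\Delta_t$.

A bounded tile with vertices $p_0<\dots<p_{m+1}$ has exactly one good vertex for each of its arcs. It is $p_1$ for $(p_0,p_{m+1})$, it is $p_{j+2}$ for $(p_j,p_{j+1})$ with $j<m$, and it is $p_0$ for $(p_m,p_{m+1})$. So if $\Delta_0$ and $\Delta_t$ are bounded, there is just one arc. It satisfies (F2), because it lies in one interval $[q_j,q_{j+1}]$ or has its endpoints covered by two adjacent sides of the outer tile.

Otherwise we may assume that $\Delta_t$ is the outer tile and $B_t=(q_j,q_{j+1})$. Then all the $B_i$ lie in $[q_j,q_{j+1}]$, the tile $\Delta_0$ is bounded, and its good vertex $w$ is covered by $B_t$. The arcs in question are
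\[
(w,q_{j+2+am})\ \text{ for }a\geq0,\qquad\text{and}\qquad(q_{j-am},w)\ \text{ for }a\geq1 .
\]
Only $X_\sigma=(w,q_{j+2})$ satisfies (F2). By Lemma \ref{lem:arcs}(i), none of the others has a non-zero map to it.
\end{proof}

\begin{theorem}\label{thm:bij}
Let $T$ be maximal $m$-rigid.
\begin{itemize}
\item[(1)] The map $X\mapsto\Hom_\C(T,X[1])$ is a bijection from $\F_T/\rho$ to the set of isomorphism classes of indecomposable $\Lambda_T$-modules.
\item[(2)] For an arc $X$, the object $X[1]$ lies in $\pr T$ if and only if $X\in\F_T\cup\A_T$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{(1):} By Lemmas \ref{lem:onestring} and \ref{lem:fibres}, $\sigma\mapsto X_\sigma$ is a $\rho$-equivariant bijection from the strings of $\widehat Q$ to $\F_T$. Theorem \ref{thm:hom} gives $\Hom_\C(T,X_\sigma[1])\simeq M(\sigma)$. There are no band modules by Theorem \ref{thm:finite}, so the claim follows from Lemma \ref{lem:strings}.

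\textbf{(2):} Clearly $\add T[1]\subseteq\pr T$. Let $X\notin\A_T$, and suppose that there is a triangle
\[
T_1\to T_0\to X[1]\to T_1[1]
\]
with $T_0,T_1\in\add T$. Since $T$ is $m$-rigid, we get $\Hom_\C(T,X[j])=0$ for $2\leq j\leq m$, so $X$ satisfies (F1). By \eqref{eq:iy} the module $\Hom_\C(T,X[1])$ is indecomposable. By Theorem \ref{thm:hom}, the arcs crossed by $X$ thus form one string $\sigma$, and there is an isomorphism
\[
\phi\colon\Hom_\C(T,X[1])\to\Hom_\C(T,X_\sigma[1]).
\]
The triangle gives a projective presentation of the first module. The composition of $\phi$ with the surjection from $\Hom_\C(T,T_0)$ comes from a map $T_0\to X_\sigma[1]$ which vanishes on $T_1$. This map factors through $X[1]$, so $\phi$ is induced by some $f\colon X[1]\to X_\sigma[1]$ in $\C$.

Write $f$ as a sum of maps $f_a\colon X[1]\to\rho^aX_\sigma[1]$ in $\HH$, and suppose that $X\neq X_\sigma$. By Lemma \ref{lem:fibres} we have $f_0=0$, and for $a\neq0$ the strings $\sigma$ and $\rho^a\sigma$ have no vertex in common. Hence $\Hom_\HH(A,f_a)=0$ for all $A\in\A_T$ and all $a$. This gives $\phi=0$, a contradiction. So $X=X_\sigma\in\F_T$.

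Conversely, let $X\in\F_T$. By (1) and \eqref{eq:iy}, there is an arc $X'\notin\A_T$ with $X'[1]\in\pr T$ which gives the same module as $X$. We have just seen that $X'\in\F_T$. So $X\simeq X'$ in $\C$ by (1).
\end{proof}

\begin{rem}
For $m=1$, condition (F1) is empty. If the top summand of $T$ is the arc $(1,n+1)$, then (F2) says that some translate of $X[1]$ lies in $[1,2n]$. This is the region $\F$ of \cite[Section 4]{v}. So Theorems \ref{thm:hom} and \ref{thm:bij} contain Vatne's description of the Hom-functor and Yang's description of $\pr T$.
\end{rem}

\end{document}
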